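# Ono's partition congruences without the Shimura correspondence

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statement of results

Write $p(n)$ for the number of ways of expressing $n$ as an unordered sum of positive integers, with $p(0)=1$ and with $p(x)=0$ unless $x$ is a nonnegative integer. The arithmetic study of this function began with Ramanujan's congruences

$$p(5n+4)\equiv 0 \pmod 5,\qquad p(7n+5)\equiv 0\pmod 7,\qquad p(11n+6)\equiv 0\pmod{11}.$$

Atkin [At] found examples with a few other moduli, among them $p(11^3\cdot 13n+237)\equiv 0\pmod{13}$. In 2000, Ono [O, Th. 1] showed that such congruences exist for every prime modulus $m\ge5$, and so confirmed Erdős' conjecture that every prime divides some value of $p(n)$. We give a simpler proof of his theorem.

THEOREM 1 (Ono). *For each prime $m\geq5$ there is a set of primes $\ell$ of positive density such that*

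$$p\left(\frac{m^k\ell^3n+1}{24}\right)\equiv0\pmod m$$

*whenever $k\ge 1$ and $n\ge0$ are integers and $\ell\nmid n$.*

Ono's argument rests on two deep results. The first is the Shimura correspondence, which carries the problem from half-integral to integral weight. It is proved by Rankin's method and Weil's converse theorem [Sh], or by integration against a theta kernel ([Ni], [Ci1]). The second is Deligne's construction of Galois representations, which enters through an observation of Serre [S, 6.4].

Every proof of Theorem 1 that we know uses both. This includes the generalizations by Ahlgren [A], Ahlgren and Ono [A-O], and Treneer [T]. Choi's recent work on Newman's conjecture [Ch] also relies on both. Yang [Y] obtains congruences without them, but the exponent $3$ is then replaced by one that depends on $\ell$.

Here we remove the Shimura correspondence. In its place we use the following statement, whose proof needs only textbook facts about modular forms.

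THEOREM 2. *Let $m\ge5$ be prime and let $t\ge1$. There is a cusp form $g_t$ of integral weight $m^2+m-4$ on $\Gamma_0(576t)$, with rational coefficients, whose $\ell$th coefficient is congruent modulo $m$ to*

$$p\left(\frac{mt\ell^2+1}{24}\right)-p\left(\frac{mt+1}{24}\right)$$

*for every prime $\ell\equiv-1\pmod{576mt}$.*

The form $g_t$ is written down directly from products of cusp forms. The reason this is possible is the factorization $\ell^2-r^2=(\ell-r)(\ell+r)$, which turns the coefficient of $q^{\ell^2}$ in a theta multiple $\theta f$ into a convolution. This idea is due to Selberg, who applied it to Hecke eigenforms $f$. It was published and extended by Cipra [Ci2], and developed further by Hansen and Naqvi [H-N] and by Wang [W]. Wang also notes that such identities recover properties of the Shimura lift on spaces known to be spanned by brackets with theta series.

Our contribution is the remark that, modulo $m$, no spanning theorem is needed. The constant $1$ is congruent to the even part of a multiple of $\theta$ (Proposition 4), and this brings the partition function within reach of Selberg's identity. Multiplication by theta series has been used before to reach integral weight, for nonvanishing questions ([O-Sk], [B-G-S]).

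The other ingredients are not new. The cusp form in Proposition 3 and the last step of the proof of Theorem 1 are Ono's, and Proposition 6 is Serre's. We prove all three. The theorems of Deligne and Chebotarev are still needed, and they are the only deep results that we use.

Section 2 contains three short constructions. The theorems are proved in Section 3, and Section 4 illustrates the method.

## 2. Preliminaries

Fix a prime $m\ge5$. For rational numbers, $x\equiv y\pmod m$ means that $x-y$ has positive $m$-adic valuation. Put $q:=e^{2\pi iz}$. We write $f[n]$ for the coefficient of $q^n$ in $f$, with $f[x]=0$ for $x\notin\mathbb Z$, and we set $f\mid U(t):=\sum f[tn]q^n$. The *even part* and the *odd part* of a series consist of its terms with even and with odd exponent. Let

$$\theta(z):=\sum_{r\in\mathbb Z}q^{r^2},\qquad \eta(z):=q^{1/24}\prod_{n\ge1}(1-q^n),\qquad \Delta:=\eta^{24},\qquad \chi:=\left(\frac{12}{\cdot}\right).$$

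Recall that $\theta\in M_{1/2}(\Gamma_0(4))$ and $\eta(24z)\in S_{1/2}(\Gamma_0(576),\chi)$. The normalized Eisenstein series $E_{m-1}$ satisfies $E_{m-1}\equiv1\pmod m$, by the von Staudt–Clausen theorem.

We need the formulas for the Hecke operators, both of which come from coset computations ([K, Ch. III, §5] and [Sh, Th. 1.7]). For integral $\kappa$ and every $u\ge1$, the operator $T_u$ acts on $S_\kappa(\Gamma_0(N),\psi)$ by

$$(f\mid T_u)[v]=\sum_{d\mid(u,v)}\psi(d)d^{\kappa-1}f[uv/d^2].\tag{1}$$

Here $\psi(d)=0$ when $(d,N)>1$, so that $T_u=U(u)$ if $u\mid N$. For integral $\lambda\ge1$ and every prime $\ell\ge5$, the operator $T(\ell^2)$ acts on $S_{\lambda+\frac12}(\Gamma_0(576),\chi)$ by

$$(F\mid T(\ell^2))[n]=F[\ell^2n]+\chi(\ell)\left(\frac{(-1)^\lambda n}{\ell}\right)\ell^{\lambda-1}F[n]+\ell^{2\lambda-1}F[n/\ell^2].\tag{2}$$

From now on $\lambda:=(m^2-m-2)/2$. Our first construction follows [O, Ths. 6 and 8].

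PROPOSITION 3. *There is a form $F\in S_{\lambda+\frac12}(\Gamma_0(576),\chi)$, with integer coefficients and only odd exponents, such that for all $n\geq 0$*

$$F[n]\equiv p\left(\frac{mn+1}{24}\right)\pmod m.$$

*Proof.* Put $\delta:=(m^2-1)/24$ and $G:=\Delta^\delta\mid T_m\in S_{12\delta}(\mathrm{SL}_2(\mathbb Z))$, and define

$$F(z):=G(24z)/\eta(24z)^m.$$

This series has integer coefficients, and its exponents are $\equiv-m\pmod{24}$. If $G[n]\neq0$, then $mn\ge\delta$ by (1). Thus $24n\ge m-1/m$, which forces $24n>m$. Hence $G=\Delta^jR$, where $24j>m$ and $R$ is a holomorphic form of level one. So $F=\eta(24z)^{24j-m}R(24z)$ lies in the stated space.

Euler's product for $\sum p(n)q^n$ gives

$$\Delta(24z)^\delta=\frac{\eta(24z)^{m^2}}{\eta(24z)}\equiv\eta(24mz)^m\sum_{n\ge-1}p\left(\frac{n+1}{24}\right)q^n\pmod m.$$

Apply $U(m)$. Since $G\equiv\Delta^\delta\mid U(m)\pmod m$, we obtain

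$$G(24z)\equiv\eta(24z)^m\sum_{n\ge0}p\left(\frac{mn+1}{24}\right)q^n\pmod m,$$

and it remains to divide by $\eta(24z)^m$. □

PROPOSITION 4. *There is a form $H\in M_{m-\frac32}(\Gamma_0(4))$ with rational coefficients such that the even part of $\theta H$ is congruent to $1$ modulo $m$.*

*Proof.* Let $X:=\theta(z)^4$, $Y:=\theta(z+\frac12)^4$ and $e:=(m-1)/2$. Both $X$ and $Y$ lie in $M_2(\Gamma_0(4))$, and the monomials $X^iY^{e-i}$ form a basis of the $(e+1)$-dimensional space $M_{2e}(\Gamma_0(4))$ (see [K, Ch. IV, §1]). Therefore

$$E_{m-1}(2z)=\alpha_0Y^e+\sum_{i=1}^e\alpha_iX^iY^{e-i}\qquad(\alpha_i\in\mathbb Q).$$

Replace $Y^e$ by $X^e$ in the first term. This does not change the even part, since $Y$ is obtained from $X$ by $q\mapsto-q$. Every term is now divisible by $X=\theta^4$, so the new sum has the form $\theta H$. Its even part is $E_{m-1}(2z)\equiv1\pmod m$. □

The third construction is Selberg's identity. Because we need only prime indices, it takes a simple form, valid for every cusp form.

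PROPOSITION 5. *Suppose that $N$ is even, that $\psi$ is real, and that $f\in S_\kappa(\Gamma_0(N),\psi)$ has integral weight and rational coefficients. Then there is a form $g\in S_{2\kappa}(\Gamma_0(N))$ with rational coefficients such that, for every odd prime $\ell$,*

$$g[\ell]=(\theta f)[\ell^2]+\psi(\ell)\ell^{\kappa-1}(\theta f)[1].$$

*Proof.* For $u,v\ge1$ let $c(u,v):=(f\mid T_u)[v]$. By (1), these numbers are rational and $c(u,v)=c(v,u)$. Let $h_1,\dots,h_s$ be the reduced echelon basis of the span of the forms $f\mid T_u$, with leading exponents $n_1,\dots,n_s$. The $h_i$ have rational coefficients, and $f\mid T_u=\sum_i c(u,n_i)h_i$. By symmetry,

$$c(u,v)=\sum_{i=1}^s(f\mid T_{n_i})[u]\cdot h_i[v].$$

Consequently the cusp form

$$g:=\left(\sum_{i=1}^s(f\mid T_{n_i})\cdot h_i\right)\Big|\;U(2)\in S_{2\kappa}(\Gamma_0(N))$$

satisfies $g[\ell]=\sum_{u+v=2\ell}c(u,v)$.

Write $u=\ell-r$ and $v=\ell+r$, with $|r|<\ell$. A common divisor $d$ of $u$ and $v$ divides $2\ell$, and $\psi(d)=0$ if $d$ is even. So only $d=1$ contributes to (1), except for the term $d=\ell$ when $r=0$. Hence

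$$g[\ell]=\sum_{|r|<\ell}f[\ell^2-r^2]+\psi(\ell)\ell^{\kappa-1}f[1].$$

Since $f[0]=0$, the sum equals $(\theta f)[\ell^2]$, and $f[1]=(\theta f)[1]$. □

## 3. Proof of the results

*Proof of Theorem* 2. Take $F$ and $H$ from Propositions 3 and 4. The product $F(z)H(tz)$ is a cusp form of integral weight $\kappa:=\lambda+m-1$ on $\Gamma_0(576t)$. Its character $\psi$ is real, and $\psi(-1)=(-1)^\kappa$. Since $t$ divides the level, the same space contains

$$f:=\big(F(z)H(tz)\big)\mid U(t)=(F\mid U(t))\cdot H.$$

The series $F\mid U(t)$ has only odd exponents. So the odd part of $\theta f$ is the product of $F\mid U(t)$ and the even part of $\theta H$. By Proposition 4,

$$(\theta f)[n]\equiv F[tn]\pmod m\qquad\text{for odd }n.$$

Let $g_t$ be the form that Proposition 5 attaches to $f$. Its weight is $2\kappa=m^2+m-4$. If $\ell\equiv-1\pmod{576mt}$ is prime, then $\psi(\ell)\ell^{\kappa-1}\equiv\psi(-1)(-1)^{\kappa-1}=-1\pmod m$. Therefore

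$$g_t[\ell]\equiv F[t\ell^2]-F[t]\pmod m.\tag{3}$$

By Proposition 3, this is the assertion. □

To find primes at which the coefficients $g_t[\ell]$ vanish modulo $m$, fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_m$. We use the following theorem ([D]; see [D-S, Th. 6.1]).

THEOREM (Deligne). *Let $h$ be a normalized newform of even weight $w\ge2$ on $\Gamma_0(M)$. There is a continuous representation $\rho_h:\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathrm{GL}_2(\overline{\mathbb Q}_m)$, unramified at the primes $\ell\nmid Mm$, such that $\rho_h(\mathrm{Frob}_\ell)$ has trace $h[\ell]$ and determinant $\ell^{w-1}$ for each such $\ell$.*

In particular, $\det\rho_h$ is an odd power of the cyclotomic character. Complex conjugation is therefore sent to an involution of determinant $-1$, which has trace $0$.

PROPOSITION 6 (Serre). *Let $g_1,\dots,g_B$ be cusp forms of even weight $w\ge 2$ on $\Gamma_0(L)$ with rational coefficients. The primes $\ell\equiv-1\pmod L$ for which $g_t[\ell]\equiv0\pmod m$ for all $t\le B$ have positive density.*

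*Proof.* By [At-L], each $g_t$ is a $\overline{\mathbb Q}$-linear combination of forms $h(dz)$, where $h$ is a newform of level dividing $L$ and $d\mid L$. For a prime $\ell\nmid Lm$, only the terms with $d=1$ contribute to $g_t[\ell]$. Hence $g_t[\ell]=\phi_t(\mathrm{Frob}_\ell)$, where $\phi_t$ is a fixed linear combination of the functions $\operatorname{tr}\rho_h$.

Consider the Galois elements $\sigma$ that invert the $L$th roots of unity and satisfy $|\phi_t(\sigma)|_m<1$ for all $t\le B$. They form an open and closed set which is stable under conjugation. This set is not empty, since it contains complex conjugation. The Chebotarev density theorem now gives the result. □

*Proof of Theorem* 1. Let $V$ be the set of reductions modulo $m$ of those forms in $S_{\lambda+\frac12}(\Gamma_0(576),\chi)$ that have integer coefficients. Forms whose reductions are linearly independent over $\mathbb F_m$ have a nonzero maximal minor of coefficients, and so are linearly independent over $\mathbb C$. Thus $V$ is finite. Choose $B\ge1$ so that every nonzero element of $V$ has a nonzero coefficient of index at most $B$.

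Put $L:=576\,m\,B!$. By Proposition 6 and (3), there is a set of primes $\ell\equiv-1\pmod L$ of positive density such that

$$F[t\ell^2]\equiv F[t]\pmod m\qquad(1\le t\le B).\tag{4}$$

Fix such an $\ell$, and let $1\le t\le B$. Since $\ell\equiv-1\pmod{12t}$, we have $\chi(\ell)=\left(\frac t\ell\right)=1$ and $\left(\frac{-1}\ell\right)=-1$. Since also $\ell\equiv-1\pmod m$, it follows that

$$\chi(\ell)\left(\frac{(-1)^\lambda t}{\ell}\right)\ell^{\lambda-1}\equiv(-1)^\lambda(-1)^{\lambda-1}=-1\pmod m.$$

Moreover $F[t/\ell^2]=0$, because $\ell>B$. By (2) and (4), the first $B$ coefficients of $F\mid T(\ell^2)$ are divisible by $m$. The reduction of this form lies in $V$, and so

$$F\mid T(\ell^2)\equiv0\pmod m.$$

Finally, let $k\ge1$ and $\ell\nmid n$. The index $m^{k-1}\ell n$ is divisible by $\ell$ exactly once, so at this index the last two terms of (2) vanish. By Proposition 3,

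$$p\left(\frac{m^k\ell^3n+1}{24}\right)\equiv F[m^{k-1}\ell^3n]=(F\mid T(\ell^2))[m^{k-1}\ell n]\equiv0\pmod m.\qquad\square$$

*Remark.* The form $g_t$ plays the part of the $t$th Shimura lift of $F$. We need only the congruence (3) for it, and never ask that it be compatible with the Hecke operators. The growth of its level with $t$ does no harm, since only finitely many $t$ occur.

## 4. Examples

Nothing in this section is needed for the proofs.

*Proposition* 4 *for $m=5$.* Here $E_4(2z)=X^2-XY+Y^2$, so $H=\theta^3(2X-Y)$ and

$$\theta H=2X^2-XY=1+32q+240q^2+896q^3+2160q^4+\cdots.$$

The even part is $1+240q^2+2160q^4+\cdots\equiv1\pmod5$.

*Proposition* 5 *in weight $6$.* The space $S_6(\Gamma_0(4))$ is spanned by

$$f=\eta(2z)^{12}=q-12q^3+54q^5-88q^7-99q^9+\cdots.$$

The construction gives $g=f^2\mid U(2)=\Delta$. Hence Ramanujan's function satisfies $\tau(\ell)=\ell^5+\sum_{|r|<\ell}f[\ell^2-r^2]$ for every odd prime $\ell$. For $\ell=3$ this reads $252=243-99+2\cdot54$.

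*Theorem* 1 *for $m=13$.* In this case $F\equiv11\eta(24z)^{11}\pmod{13}$ by [O, §4], and $\eta(24z)^{11}$ is a Hecke eigenform [Y]. The two weights differ by $72$, so the corresponding operators (2) agree modulo $13$. It is therefore enough to check (4) at $t=11$. A prime $\ell\equiv-1\pmod{24\cdot11\cdot13}$ satisfies the conclusion of Theorem 1 as soon as

$$p\left(\frac{143\ell^2+1}{24}\right)\equiv p(6)=11\pmod{13}.$$
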